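\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
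\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Class numbers of function fields and isolated eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class number of a global function field $K$ divides the class number of every geometric extension of $K$. We prove that this is the only obstruction to indivisibility: if a prime $\ell$ does not divide the class number of $K$, then $K$ has infinitely many geometric extensions of each degree $n\geq 2$ with class number prime to $\ell$. For $\ell\nmid 2n$ we prove the analogous statement for relative class numbers over an arbitrary $K$. There is no condition on the constant field.
\end{abstract}

\maketitle

\section{Introduction}

Global fields of a given degree whose class number is divisible by a given prime $\ell$ can be constructed by writing down an ideal class of order $\ell$. It is much harder to produce fields whose class number is prime to $\ell$, although they are expected to be abundant. For imaginary quadratic fields this was done by Hartung \cite{Ha} with Kronecker's class number relation. His result was refined by Horie \cite{Ho}, Kohnen and Ono \cite{KO}, and Wiles \cite{Wi}. Naito \cite{Na} treated CM extensions of a totally real field $F$, for odd primes $\ell$ not dividing a certain integral multiple of $\zeta_F(-1)$.

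Over the rational function field $\F_q(T)$, Ichimura \cite{Ic} found infinitely many quadratic extensions with class number prime to $3$, and Byeon \cite{By} studied quadratic extensions for other odd primes. The problem in arbitrary degree was taken up by Pacelli and Rosen \cite{PR} for $\ell=3$, and by Daub, Lang, Merling, Pacelli, Pitiwan and Rosen \cite{DLM} for general $\ell$. Their constructions are explicit, but they require $q$ to satisfy congruence conditions, among them $q\equiv -1\pmod \ell$. Topological methods give much finer statistical results, see \cite{EVW}, provided that $q$ is large compared with $\ell$.

In this paper we solve the existence problem for all constant fields, all degrees and all primes, over a base curve of any genus.

To state the results, let $K$ be a global function field of characteristic $p$ with constant field $\F_q$. Its zeta function has the form
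\[
Z_K(t)=\frac{P_K(t)}{(1-t)(1-qt)},\qquad P_K\in \Z[t],
\]
and its class number, the number of divisor classes of degree $0$, is $h_K=P_K(1)$. We call a finite extension $L/K$ \emph{geometric} if it is separable and has constant field $\F_q$. In this case $P_K$ divides $P_L$, and the relative class number $h(L/K)=h_L/h_K$ is an integer.

\begin{theorem}\label{thm:1}
Let $\ell$ be any prime not dividing $h_K$, and let $n\geq 2$. Then $K$ has infinitely many geometric extensions of degree $n$ whose class number is prime to $\ell$.
\end{theorem}

The hypothesis is clearly necessary, and for $K=\F_q(T)$ it is empty. The cases $\ell=2$, $\ell=p$ and $\ell\mid n$ are included. If $\ell$ divides $h_K$, one can still ask for extensions in which the $\ell$-part of the class number does not grow.

\begin{theorem}\label{thm:2}
Let $n\geq 2$, and let $\ell$ be a prime not dividing $2n$. Then every global function field $K$ has infinitely many geometric extensions $L$ of degree $n$ with $\ell\nmid h(L/K)$.
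\end{theorem}

\begin{remark}
The condition $\ell\nmid n$ cannot be dropped. If $L/K$ is geometric, ramified and of degree $\ell$, then the $\ell$-torsion of the Jacobian of $K$ embeds in the Prym variety, which has $h(L/K)$ rational points. So $\ell\mid h_K$ implies $\ell\mid h(L/K)$. For $\ell=2$ and odd $n$, our proofs give the conclusion of Theorem \ref{thm:2} unless $q$ is odd and $h_K$ is even. That case remains open.
\end{remark}

Since relative class numbers are multiplicative in towers, it is enough to treat prime degrees $n$. If $\ell\nmid np$, we look for $L$ inside a division algebra of degree $n$ over $K$. Traces of Hecke operators on the associated automorphic forms are linear combinations of relative class numbers, so we need a trace which is an $\ell$-adic unit. The obvious source for such a trace is the mass formula. It contains the factors $P_K(q),\dots,P_K(q^{n-1})$, and this leads to a restriction like the one in Naito's theorem. For instance, let $K$ be the function field of
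\[
y^2+y=x^3+x
\]
over $\F_2$. Then $P_K(t)=1+2t+2t^2$ and $h_K=5$, but $P_K(2)=13$ and $P_K(4)=41$. Thus the mass formula gives no information on quadratic extensions for $\ell=13$, or on cubic extensions for $\ell=41$.

We get around this by projecting to a single system of Hecke eigenvalues modulo $\ell$. It suffices to find one such system whose multiplicity is prime to $\ell$ (Proposition \ref{prop:crit}). We obtain it from a cusp form which is congruent to no other newform of its level. By Lafforgue's theorem, this amounts to a Galois representation with a unique lift of a certain type. We construct it with the method of auxiliary primes of Ramakrishna \cite{Ra}. This method was used by Khare \cite{Kh} to isolate classical newforms, and it was adapted to function fields by B\"ockle and Khare \cite{BK}. A combination of the trace formula with Galois representations also underlies \cite{Wi}.

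Section \ref{sect:2} relates class numbers to multiplicities of Hecke eigenvalues and settles the case $\ell=2$. In Section \ref{sect:3} we construct the isolated eigenform for odd $\ell$. In Section \ref{sect:4} we treat $\ell=n$ by class field theory and $\ell=p$ by means of the Hasse--Witt matrix, and we deduce the two theorems.

\section{Division algebras and class numbers}\label{sect:2}

We write $\A$ for the ring of adeles of $K$. For a place $w$, let $K_w$ be the completion, $\calO_w$ its ring of integers, and $q_w=q^{\deg w}$. In this section and the next, $n$ is a prime and $\ell$ is a prime not dividing $np$. We fix an isomorphism $\bar\Q_\ell\cong\C$. Congruences between elements of $\bar\Z_\ell$ are taken modulo the maximal ideal.

Let $S=\{v_1,v_2\}$ consist of two places with $n\mid \deg v_1$. Let $D$ be a central division algebra of dimension $n^2$ over $K$ which is ramified exactly at $S$, and let $G$ be its projective group. Thus $G(K)=D^\times/K^\times$, and $G(K)\backslash G(\A)$ is compact. Each $\gamma\in D\setminus K$ generates a field $L$ of degree $n$ with only one place above $v_1$. As $v_1$ splits in the constant extension of degree $n$, the constant field of $L$ is $\F_q$.

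\begin{lemma}\label{lem:finite}
The order of a finite subgroup of $G(K)$ is a power of $n$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in D\setminus K$ has a power in $K^\times$, and put $L=K(\gamma)$. Then $\gamma^n/N_{L/K}(\gamma)$ is a root of unity in $L$, so it lies in $\F_q$. Hence $\gamma^n\in K^\times$.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $U\subset G(\A)$ be a compact open subgroup, and normalize the Haar measure so that $U$ has volume $1$. Let $L\subset D$ be a geometric extension of degree $n$ with $\ell\mid h(L/K)$, and let $T\subset G$ be the corresponding torus. Then for every $g\in G(\A)$ the volume of $T(K)\backslash T(\A)gU$ lies in $\ell\,\Z[1/n]$.
\end{lemma}

\begin{proof}
With $V=T(\A)\cap gUg^{-1}$, the volume equals
\[
\frac{[T(\A):T(K)V]}{|T(K)\cap V|}.
\]
The denominator is a power of $n$ by Lemma \ref{lem:finite}. Let $f$ be the covering of curves given by $L/K$. Taking divisors defines a continuous surjection from $T(\A)=\A_L^\times/\A^\times$ to $\Div(L)/f^*\Div(K)$. The image of $V$ is finite. It is killed by $n$, because a divisor $E$ having a nonzero multiple in $f^*\Div(K)$ satisfies $nE=f^*f_*E$. Hence $T(\A)/T(K)V$ surjects onto the $\ell$-part of $\Pic(L)/f^*\Pic(K)$. Since $f_*f^*=n$, the map $f^*$ is injective on $\ell$-parts. So the order of this last group is the $\ell$-part of $h(L/K)$, and $\ell$ divides the numerator.
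\end{proof}

\subsection{Hecke operators}

For $w\notin S$ we identify $G(K_w)$ with $\PGL_n(K_w)$ by means of a maximal order. Let $P_w$ be the image of the group of matrices in $\GL_n(\calO_w)$ whose last row reduces to $(0,\dots,0,*)$. For $v\in S$, let $U_v\subset G(K_v)$ be the image of the unit group of the maximal order of $D\otimes K_v$. If $I$ is a finite set of places disjoint from $S$, we put
\[
U_I=\prod_{v\in S}U_v\times\prod_{w\in I}P_w\times\prod_{w\notin S\cup I}\PGL_n(\calO_w).
\]
Let $\theta$ be a smooth character of $U_{v_1}\times U_{v_2}$, viewed as a character of $U_I$. We denote by $\calA(I,\theta)$ the finite dimensional space of functions $F:G(K)\backslash G(\A)\to\bar\Q_\ell$ with $F(gx)=\theta(x)F(g)$ for $x\in U_I$.

Let $\T$ be the commutative $\bar\Z_\ell$-algebra generated by the spherical Hecke operators at the places outside $S\cup I$. It acts on $\calA(I,\theta)$ and preserves the lattice of $\bar\Z_\ell$-valued functions. By a \emph{block} we mean the sum of those simultaneous generalized eigenspaces of $\T$ whose systems of eigenvalues are congruent to a given one.

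\begin{proposition}\label{prop:crit}
Assume that $I\neq\emptyset$ and that $\calA(I,\theta)$ has a block of dimension prime to $\ell$. Then $D$ contains a geometric extension $L/K$ of degree $n$ with $\ell\nmid h(L/K)$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem there is an $e\in\T$ whose eigenvalues are congruent to $1$ on the given block and to $0$ on the other blocks.

Fix $u\in I$ and a uniformizer $\varpi$ at $u$. Let $y=\diag(\varpi,\dots,\varpi,1)$, and let $Y$ be the Hecke operator $[P_uyP_u]$. It commutes with $e$. Let $B_u\subset P_u$ be the upper triangular Iwahori subgroup. The matrices $\left(\begin{smallmatrix}1_{n-1}&b\\0&1\end{smallmatrix}\right)y$, with $b$ taken modulo $\varpi$, represent both $P_uyP_u/P_u$ and $B_uyB_u/B_u$. So $Y$ is the restriction of $[B_uyB_u]$, which is invertible in the Iwahori--Hecke algebra over $\Z[1/p]$, see \cite{IM}. Therefore the eigenvalues of $Y$ are units of $\bar\Z_\ell$. We choose $j\geq 1$ such that those of $Y^j$ are all congruent to $1$. Then $\tr(eY^j)$ is congruent to the dimension of the block, so it is a unit.

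Give $U_I$ volume $1$. The operator $eY^j$ is defined by a compactly supported function $\phi:G(\A)\to\bar\Z_\ell$ with $\phi(xgx')=\theta(xx')^{-1}\phi(g)$ for $x,x'\in U_I$. The trace formula for the compact quotient reads
\begin{equation}\label{eq:trace}
\tr(eY^j)=\sum_{\{\gamma\}}\int_{G(K)_\gamma\backslash G(\A)}\phi(g^{-1}\gamma g)\,dg.
\end{equation}
Here $\{\gamma\}$ runs through the conjugacy classes of $G(K)$, and $G(K)_\gamma$ is the centralizer. Only finitely many classes contribute, and the integrals are finite sums.

The component at $u$ of an element of the support of $\phi$ lies in $(P_uyP_u)^j$. It is therefore represented by an integral matrix whose characteristic polynomial reduces to $X^{n-1}(X-c)$ with $c\neq 0$. So if $\gamma\in D^\times$ contributes to \eqref{eq:trace}, its reduced characteristic polynomial has a simple root. It follows that $L=K(\gamma)$ is separable of degree $n$, hence geometric. The group $G(K)_\gamma$ normalizes $L$, so it contains $T(K)=L^\times/K^\times$ with index $1$ or $n$. The integrand is left invariant under $T(\A)$ and right invariant under $U_I$. By Lemma \ref{lem:vol}, the contribution of $\gamma$ lies in $\ell\bar\Z_\ell$ whenever $\ell\mid h(L/K)$. As the trace is a unit, this cannot happen for all $\gamma$.
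\end{proof}

\subsection{The mass formula}

For $\ell=2$ it is enough to know the total dimension.

\begin{proposition}\label{prop:two}
Assume that $p$, the prime $n$, and $h_K$ are odd. Then $K$ has infinitely many geometric extensions of degree $n$ with odd class number.
\end{proposition}

\begin{proof}
Let $\calE$ be a finite set of separable extensions of degree $n$. Let $M/K$ be a finite Galois extension containing them and $\F_{q^{2n}}$, and let $\sigma\in\Gal(M/K)$ act as $x\mapsto x^q$ on the constants. We choose $v_1,v_2$ unramified in $M$ with Frobenius $\sigma^n$. Their degrees are odd multiples of $n$. As the symmetric group $S_n$ has no element of order $n^2$, the place $v_1$ is not inert in any member of $\calE$. So no member of $\calE$ embeds in $D$.

Take $I=\{u\}$ for some $u\notin S$, and $\theta=1$. The dimension of $\calA(I,1)$ is the number of double cosets $G(K)gU_I$. By Lemma \ref{lem:finite} it is congruent modulo $2$ to the mass $\sum_g|G(K)\cap gU_Ig^{-1}|^{-1}$. The Tamagawa number of $G$ is $n$, see \cite[Chapter III]{We}. Up to a power of $p$, the Tamagawa volume of $U_\emptyset$ is
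\[
\prod_{v\in S}\frac{1-q_v^{-n}}{1-q_v^{-1}}\cdot\prod_{w\notin S}\prod_{i=2}^n(1-q_w^{-i}).
\]
Hence the mass is a power of $p$ times
\[
n\cdot\frac{q_u^n-1}{q_u-1}\cdot\frac{q-1}{q^n-1}\cdot\prod_{i=2}^nP_K(q^{-i})\cdot\prod_{v\in S}\prod_{i=1}^{n-1}\frac{q^{i\deg v}-1}{q^i-1}.
\]
We have $P_K(q^{-i})\equiv h_K\pmod 2$, and each of the fractions or its inverse is a sum of an odd number of odd integers. So the dimension is odd, and some block has odd dimension. Proposition \ref{prop:crit} gives an extension of the required kind outside $\calE$.
\end{proof}

\section{Galois representations and isolated eigenforms}\label{sect:3}

The aim of this section is the following result.

\begin{theorem}\label{thm:odd}
Let $n$ be a prime, and let $\ell$ be a prime not dividing $2np$. Then $K$ has infinitely many geometric extensions $L$ of degree $n$ with $\ell\nmid h(L/K)$.
\end{theorem}

We write $\Gamma_K$ for the absolute Galois group and $\Gamma_w$ for a decomposition group at $w$. Let $\calE$ be a finite set of separable extensions of degree $n$. We enlarge it so that it contains the finitely many which are everywhere unramified, including the constant one.

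By the Chebotarev theorem there are arbitrarily large $d$ for which two places $v_1,v_2$ of degree $d$ split completely in all members of $\calE$. We use them to define $D$. Then $n\mid d$, and no member of $\calE$ embeds in $D$. So it suffices to verify the hypothesis of Proposition \ref{prop:crit} for one such $D$.

Put $Q=q^d$. By Zsigmondy's theorem there is a prime $r$ modulo which $q$ has order $dn$. Thus $r>dn$, and $Q$ has order $n$ modulo $r$. We take $d$ so large that $r>\ell$ and that Lemma \ref{lem:big} below applies.

\subsection{A representation with large image}

For $v\in S$, let $\theta_v$ be a character of order $r$ of the quotient $\F_{Q^n}^\times/\F_Q^\times$ of $U_v$, and put $\theta=\theta_{v_1}\theta_{v_2}$. The group $U_v$ is normal of index $n$ in $G(K_v)$, and the conjugates $\theta_v^{Q^i}$, $0\leq i<n$, are distinct. So the representation $\pi(\theta_v)$ induced from $\theta_v$ is the only irreducible representation of $G(K_v)$ containing $\theta_v$, and it contains $\theta_v$ once.

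Let $\sigma_v$ be the representation of $\Gamma_v$ attached to $\pi(\theta_v)$ by the local Jacquet--Langlands and Langlands correspondences. It is irreducible and tamely ramified, and has trivial determinant. A generator of tame inertia acts semisimply with eigenvalues
\begin{equation}\label{eq:eigen}
\zeta,\ \zeta^Q,\ \dots,\ \zeta^{Q^{n-1}}
\end{equation}
for a primitive $r$-th root of unity $\zeta$, and Frobenius permutes the eigenlines cyclically (see \cite{BH}).

Combining the global Langlands correspondence \cite[Th\'eor\`eme VI.9 and Corollaire VII.5]{La} with the global Jacquet--Langlands correspondence \cite{BR}, we have:

\begin{theorem}[Lafforgue, Badulescu--Roche]\label{thm:lang}
The irreducible automorphic representations $\pi$ of $G(\A)$ with $\pi_v\cong\pi(\theta_v)$ for $v\in S$ occur with multiplicity one. They correspond bijectively to the isomorphism classes of continuous, almost everywhere unramified representations $\rho_\pi:\Gamma_K\to\SL_n(\bar\Q_\ell)$ with $\rho_\pi|\Gamma_v\cong\sigma_v$ for $v\in S$. For $w\notin S$, the component $\pi_w$ is generic and corresponds to $\rho_\pi|\Gamma_w$ under the local Langlands correspondence.
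\end{theorem}

By Lemma \ref{lem:finite}, the character $\theta$ is trivial on $G(K)\cap U_\emptyset$. Hence $\calA(\emptyset,\theta)\neq 0$, and we obtain a representation $\rho_0$ as in the theorem which is unramified outside $S$. We realize it over the ring of integers $\calO$ of a finite extension of $\Q_\ell$ with residue field $k$, which we enlarge whenever necessary. Let
\[
\bar\rho:\Gamma_K\longrightarrow\SL_n(k)
\]
be its reduction. Since $r\neq\ell$, the restrictions $\bar\rho|\Gamma_v$ for $v\in S$ are absolutely irreducible. Let $\g$ be the space of $n\times n$ matrices over $k$ of trace zero, with the adjoint action. It is self-dual under the trace form. We call a matrix \emph{special} if it has $n-1$ distinct eigenvalues and is not semisimple.

\begin{lemma}\label{lem:big}
If $r$ is sufficiently large in terms of $n$ and $\ell$, then $\bar\rho(\Gamma_K)$ has a perfect subgroup $H$ of index prime to $\ell$ with the following properties:
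\begin{itemize}
\item[(i)] The $H$-module $\g$ is absolutely irreducible.
\item[(ii)] We have $H^1(H,\g)=0$.
\item[(iii)] The group $H$ contains a special element and an element with distinct eigenvalues.
\end{itemize}
\end{lemma}

\begin{proof}
We use a theorem of Larsen and Pink \cite[Theorems 0.5 and 0.6]{LP}. It provides a finite dimensional algebraic representation $W$ of $\PGL_n$ over $\bar\F_\ell$ with the following property. If $\Delta\subset\PGL_n(\bar\F_\ell)$ is finite, and every $\Delta$-stable subspace of $W$ is stable under $\PGL_n$, then $\Delta$ lies between the group of fixed points of a Frobenius map and the derived group of the latter.

Let $\Delta$ be the projective image of $\bar\rho$. In a suitable basis it contains the diagonal matrix $s$ with entries \eqref{eq:eigen}, coming from $v_1$. Let $T_0$ be the diagonal torus. The quotient of two distinct weights of $T_0$ on $W$ takes the value $\zeta^{a(Q)}$ on $s$, where $a\in\Z[X]$ is nonzero, $\deg a<n$, and $a(1)=0$. Such a polynomial is coprime to the irreducible polynomial $1+X+\dots+X^{n-1}$, whose value at $Q$ is divisible by $r$. Only finitely many $a$ occur. If $r$ exceeds the absolute values of their resultants with this polynomial, then $s$ separates the weights. So every $s$-stable subspace is $T_0$-stable.

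Let $J\subset\PGL_n$ be the stabilizer of a $\Delta$-stable subspace. Then $J\supset T_0$, so the identity component $J^\circ$ is generated by $T_0$ and the root groups $U_{ij}$ which it contains. The set of these pairs $(i,j)$ is invariant under the $n$-cycle given by Frobenius at $v_1$. Taking commutators, we see that with $(i,j)$ and $(j,m)$ it contains $(i,m)$ if $i\neq m$. As $n$ is prime, either $J=\PGL_n$ or $J^\circ=T_0$.

In the second case $\Gamma_K$ permutes the $n$ coordinate lines. This action is unramified everywhere, because the inertia groups at $S$ have image of prime order $r>n$. It defines an everywhere unramified extension of degree $n$ in which $v_1$ is inert, contrary to the choice of $v_1$.

So the theorem of Larsen and Pink applies. After conjugation, $\bar\rho(\Gamma_K)$ contains $H=\SL_n(k_0)$ or $H=\SU_n(k_0)$ for a finite field $k_0$, with index dividing $n^2$. Since $r$ divides $|\Delta|$, we may assume $k_0$ to be as large as we please. In particular, $H$ is perfect.

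Because $\ell\nmid 2n$, the adjoint representation of $\SL_n$ is irreducible with restricted highest weight. So (i) follows from Steinberg's restriction theorem \cite{St}. For (iii), decompose the standard module into a plane and $n-2$ lines (orthogonally in the unitary case). Let a transvection act on the plane, and multiply by distinct scalars on the summands so that the determinant is $1$. This is possible because the admissible scalars form a cyclic group of large order $|k_0|\mp 1$. An element with distinct eigenvalues is found in the same way.

To prove (ii), let $c:H\to\g$ be a cocycle. Then $h\mapsto(1+\eps c(h))h$ is a representation over the dual numbers $k[\eps]$. Write its trace as $\tr h+\eps\psi(h)$. The function $\psi$ vanishes on elements $h$ of order prime to $\ell$, since $c$ is a coboundary on $\langle h\rangle$. The remaining elements lie on the discriminant hypersurface, so their proportion in $H$ is $O_n(1/|k_0|)$. On the other hand, the left translates of $\psi$ span a space of dimension at most $2n^2$. If $\psi\neq 0$, the supports of translates forming a basis cover $H$, so the support of $\psi$ has at least $|H|/2n^2$ elements. Thus $\psi=0$ for large $k_0$. A deformation of an absolutely irreducible representation is determined by its trace \cite[Th\'eor\`eme 1]{Ca}. Hence $c$ is a coboundary.
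\end{proof}

Since $H$ is perfect, it is contained in the image of $\Gamma_{K(\mu_\ell)}$.

\subsection{Auxiliary places}

All lifts of $\bar\rho$ are assumed to have determinant $1$. We call a place $w\notin S$ \emph{special} if $q_w\equiv 1\pmod\ell$ and the image of Frobenius under $\bar\rho$ is special. For such a place we fix a Frobenius element $\varphi_w$ and a generator $\tau_w$ of tame inertia. A lift of $\bar\rho|\Gamma_w$ to a complete local $\calO$-algebra $A$ is tame. It is given by the images $\Phi$ of $\varphi_w$ and $\Sigma$ of $\tau_w$, which satisfy $\Phi\Sigma\Phi^{-1}=\Sigma^{q_w}$. By Hensel's lemma the characteristic polynomial of $\Phi$ factors as $f(X)\prod_{i=3}^n(X-b_i)$, where the quadratic polynomial $f$ belongs to the double eigenvalue. We write the sum of the roots of $f$ as $(q_w+1)a$ with $a\in A$.

\begin{definition}
The lift is of \emph{Steinberg type} if $f=(X-q_wa)(X-a)$ and
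\[
(\Phi-q_wa)(\Sigma-1)=0=(\Sigma-1)(\Phi-a).
\]
\end{definition}

This is a closed condition, invariant under conjugation. Let $L_w\subset H^1(\Gamma_w,\g)$ be the space of classes of the lifts of Steinberg type to $k[\eps]$. Let $N_w\in\g$ be the nilpotent part of $\bar\rho(\varphi_w)$.

\begin{lemma}\label{lem:local}
The functor of lifts of Steinberg type is formally smooth, and
\[
\dim L_w=n-1=\dim H^0(\Gamma_w,\g).
\]
Every cocycle $c$ with class in $L_w$ satisfies $c(\tau_w)\in kN_w$ and $\tr(c(\varphi_w)N_w)=0$.
\end{lemma}

\begin{proof}
Consider a lift of Steinberg type. Choose a cyclic vector $e_2$ for $\Phi$ on $\ker f(\Phi)$, put $e_1=(\Phi-a)e_2$, and add eigenvectors for the $b_i$. This basis can be chosen to lift a fixed basis of the same kind for $\bar\rho$. The two equations for $\Sigma-1$ say that only its first row and only its second column can be nonzero. Thus
\begin{equation}\label{eq:normal}
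\Phi=\begin{pmatrix}q_wa&1\\0&a\end{pmatrix}\oplus\diag(b_3,\dots,b_n),\qquad
\Sigma=\begin{pmatrix}1&x\\0&1\end{pmatrix}\oplus 1_{n-2},
\end{equation}
with $x$ in the maximal ideal and $q_wa^2\prod b_i=1$. Conversely, such matrices define a lift of Steinberg type. As $\ell$ is odd, $x$ and the lifts $b_i$ can be chosen freely and determine $a$. This proves smoothness.

Over $k[\eps]$ the $n-1$ parameters are determined by the cohomology class: the $b_i$ by the characteristic polynomial, and $x$ by the restriction to inertia. So $\dim L_w=n-1$. The centralizer of the cyclic matrix $\bar\rho(\varphi_w)$ in $\g$ has the same dimension. The last assertion is clear for the upper triangular cocycles given by \eqref{eq:normal}. It holds for coboundaries because $N_w$ commutes with $\bar\rho(\varphi_w)$.
\end{proof}

Let $R$ be a finite set of special places. We say that a lift of $\bar\rho$ has \emph{type $R$} if it is unramified outside $S\cup R$, of Steinberg type at the places in $R$, and defines the same deformation as $\rho_0$ at the places in $S$. The last condition is closed and formally smooth, with tangent space $L_v=0$. Note that $H^0(\Gamma_v,\g)=0$ for $v\in S$. At all other places we let $L_w$ be the space of unramified classes.

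Let $\Sel_R\subset H^1(\Gamma_K,\g)$ be the Selmer group defined by the $L_w$. Let $\Sel_R^*\subset H^1(\Gamma_K,\g(1))$ be the one defined by their annihilators under local duality. We have $\dim L_w=\dim H^0(\Gamma_w,\g)$ at every place, and neither $\g$ nor $\g(1)$ has global invariants. So the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
\begin{equation}\label{eq:gw}
\dim\Sel_R=\dim\Sel_R^*<\infty.
\end{equation}

\begin{proposition}\label{prop:unique}
There is a set $R$ such that, up to isomorphism over $\bar\Q_\ell$, exactly one lift of $\bar\rho$ to the integers of a finite extension of $\Q_\ell$ has type $R$.
\end{proposition}

\begin{proof}
We first find $R$ with $\Sel_R=0$. Suppose that $\Sel_R\neq 0$. By \eqref{eq:gw} there are cocycles $c$ and $c'$ representing nonzero classes of $\Sel_R$ and $\Sel^*_R$. Let $K'$ be the extension cut out by $\bar\rho$ and $\mu_\ell$. The group $H$ is a subgroup of $\Gal(K'/K(\mu_\ell))$, and its index in $\Gal(K'/K)$ is prime to $\ell$. By Lemma \ref{lem:big} (ii), the restrictions of $c$ and $c'$ to $\Gamma_{K'}$ are nonzero homomorphisms. By (i), the image of each of them spans $\g$.

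Choose $\sigma_0\in\Gamma_{K(\mu_\ell)}$ with $\bar\rho(\sigma_0)$ special, and let $N$ be the nilpotent part. Then $\tau\mapsto\tr(c(\tau)N)$ is a nonzero homomorphism $\Gamma_{K'}\to k$. As $c(\tau\sigma_0)=c(\tau)+c(\sigma_0)$, the $\tau\in\Gamma_{K'}$ with $\tr(c(\tau\sigma_0)N)=0$ form a set of measure at most $1/\ell\leq 1/3$. The same is true for $c'$. Hence the Chebotarev theorem yields a special place $w\notin R$ with
\begin{equation}\label{eq:nonzero}
\tr(c(\varphi_w)N_w)\neq 0,\qquad \tr(c'(\varphi_w)N_w)\neq 0.
\end{equation}

Let $c''\in\Sel_{R\cup\{w\}}$, and write $c''(\tau_w)=xN_w$. The local pairings of $c''$ with $c'$ vanish at all places other than $w$. By global reciprocity the pairing at $w$ vanishes too. As $c'$ is unramified at $w$, this pairing is a nonzero multiple of $x\tr(c'(\varphi_w)N_w)$. So $x=0$, and $c''\in\Sel_R$. On the other hand, $c\notin\Sel_{R\cup\{w\}}$ by \eqref{eq:nonzero} and Lemma \ref{lem:local}. Thus $\Sel_{R\cup\{w\}}\subsetneq\Sel_R$, and after finitely many steps we reach $\Sel_R=\Sel_R^*=0$.

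Let $\Gamma$ be the Galois group of the maximal extension unramified outside $S\cup R$. The Poitou--Tate sequence now shows that the first of the maps
\[
H^1(\Gamma,\g)\longrightarrow\bigoplus_{w\in S\cup R}H^1(\Gamma_w,\g)/L_w,\qquad
H^2(\Gamma,\g)\longrightarrow\bigoplus_{w\in S\cup R}H^2(\Gamma_w,\g)
\]
is bijective and that the second is injective. Let $\lambda$ be the maximal ideal of $\calO$, and consider a deformation of type $R$ to $\calO/\lambda^m$. Its restrictions to the places in $S\cup R$ lift to $\calO/\lambda^{m+1}$ by smoothness. So it lifts globally, by the injectivity of the second map. By the bijectivity of the first, exactly one of the resulting deformations has type $R$. Hence there is exactly one deformation of type $R$ to $\calO$. The same argument applies to every finite extension of $\calO$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

Let $R$ be as in Proposition \ref{prop:unique}. By Lemma \ref{lem:big} (iii) there is a place $u\notin S\cup R$ with $q_u\equiv 1\pmod \ell$ at which the image of Frobenius under $\bar\rho$ has distinct eigenvalues. For $I\subset R$, let $m(I)$ be the dimension of the block of $\calA(I\cup\{u\},\theta)$ determined by $\rho_0$. By the Chebotarev and Brauer--Nesbitt theorems, a representation $\pi$ occurring in this space belongs to the block if and only if $\rho_\pi$ is isomorphic to a lift of $\bar\rho$.

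Let $\pi$ be such a representation, and let $w\in I\cup\{u\}$. The theory of new vectors \cite{JPS} shows that the generic representation $\pi_w$ has conductor exponent $0$ or $1$. In the first case it is an irreducible unramified principal series, and its $P_w$-invariants have dimension $n$. In the second case they have dimension $1$.

In the second case, moreover, $\rho_\pi$ is tame at $w$, and a generator of inertia acts by a matrix $\Sigma$ of determinant $1$ such that $\Sigma-1$ has rank $1$. So $(\Sigma-1)^2=0$, and the image $\Phi$ of Frobenius satisfies $\Phi(\Sigma-1)\Phi^{-1}=q_w(\Sigma-1)$. If $\Phi$ acts on the coimage of $\Sigma-1$ by $a$, then it acts on the image by $q_wa$. These are two distinct but congruent eigenvalues of $\Phi$. This is impossible for $w=u$. For $w\in I$ it shows that $\rho_\pi$ is of Steinberg type at $w$.

For $J\subset R$, let $\nu(J)$ be the number of those $\pi$ which are ramified at all places of $J$ and at no other place outside $S$. We have shown that
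\[
m(I)=n\sum_{J\subset I}n^{|I\setminus J|}\,\nu(J),
\]
and therefore
\begin{equation}\label{eq:count}
\sum_{I\subset R}(-n)^{|R\setminus I|}\,m(I)=n\,\nu(R).
\end{equation}

If $\pi$ is counted by $\nu(R)$, then $\rho_\pi$ has type $R$. Conversely, the unique lift of type $R$ is automorphic by Theorem \ref{thm:lang}. It is ramified at every $w\in R$, since an unramified generic representation cannot have two Satake parameters with ratio $q_w$. By \eqref{eq:normal} its conductor exponent at $w$ is $1$. Hence $\nu(R)=1$.

Now \eqref{eq:count} shows that some $m(I)$ is prime to $\ell$. By Proposition \ref{prop:crit}, the algebra $D$ contains a geometric extension $L$ of degree $n$ with $\ell\nmid h(L/K)$. It does not belong to $\calE$, and $\calE$ was arbitrary. \qed

\section{The remaining primes}\label{sect:4}

We are left with the primes dividing $np$. The case $\ell=n$ is a form of genus theory.

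\begin{proposition}\label{prop:cyclic}
Let $\ell$ be a prime not dividing $h_K$. Then $K$ has infinitely many cyclic geometric extensions of degree $\ell$ with class number prime to $\ell$.
\end{proposition}

\begin{proof}
We choose a modulus $\mathfrak m$ supported on places of degree prime to $\ell$. If $\ell=p$, let $\mathfrak m=2v$. If $\ell\nmid q(q-1)$, let $\mathfrak m=v$, where $\deg v$ is a multiple of the order of $q$ modulo $\ell$. If $\ell\mid q-1$, let $\mathfrak m=v+v'$ with $v\neq v'$.

In each case the kernel $(\calO_{\mathfrak m})^\times/\F_q^\times$ of the map from the ray class group to $\Pic(K)$ has a character of order $\ell$; here $\calO_{\mathfrak m}$ is the ring of functions on $\mathfrak m$. Since $\ell\nmid h_K$, it extends to a ray class character $\chi$ of order $\ell$. This character is ramified at every place of $\mathfrak m$. In the last case this holds because $(q_w-1)/(q-1)\equiv\deg w\not\equiv 0\pmod\ell$ for $w=v,v'$. So $\chi$ defines a cyclic geometric extension $L$, and
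\[
h(L/K)=\prod_{i=1}^{\ell-1}L(\chi^i,1),
\]
where $L(\chi^i,t)$ is the $L$-polynomial. Modulo the prime above $\ell$ of $\Z[\mu_\ell]$, the Euler product gives
\[
L(\chi^i,t)\equiv\frac{P_K(t)}{(1-t)(1-qt)}\prod_{w\mid\mathfrak m}(1-t^{\deg w}).
\]
As an element of $\F_\ell(t)$, the right hand side has neither a zero nor a pole at $t=1$. Hence $\ell\nmid h_L$. There are infinitely many choices for $v$.
\end{proof}

\subsection{The Hasse--Witt matrix}

Modulo $p$, the relative class number is governed by a polynomial in the coefficients of a defining equation. We show that its degree is too small for it to vanish almost everywhere, in the spirit of Warning's second theorem.

\begin{proposition}\label{prop:p}
Let $n\neq p$ be a prime. Then $K$ has infinitely many geometric extensions $L$ of degree $n$ with $p\nmid h(L/K)$.
\end{proposition}

\begin{proof}
Let $C$ be the smooth projective curve of $K$. Fix two places $v_1,v_2$ of degree prime to $p$, and let $\calL$ be a line bundle on $C$ of large degree $d$. For
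\[
a=(a_2,\dots,a_n)\in B=\bigoplus_{i=2}^nH^0\big(C,\calL^i(-v_1-v_2)\big),
\]
let $X_a$ be the curve $x^n+a_2x^{n-2}+\dots+a_n=0$ in the total space of $\calL$. The direct image of its structure sheaf is $\bigoplus_{j=0}^{n-1}\calL^{-j}x^j$. The $q$-th power map acts linearly on $H^1(X_a,\calO_{X_a})$ and preserves $H^1(C,\calO_C)$. Let $M(a)$ be the induced endomorphism of the quotient $\bigoplus_{j=1}^{n-1}W_j$, where $W_j=H^1(C,\calL^{-j})$. We put
\[
\delta(a)=\det(1-M(a)).
\]

We first interpret the condition $\delta(a)\neq 0$. For a proper scheme $X$ over $\F_q$, the congruence formula \cite[Th\'eor\`eme 3.1]{Ka} states that $Z(X,t)$ reduces modulo $p$ to $\prod_i\det(1-tF\mid H^i(X,\calO_X))^{(-1)^{i+1}}$, where $F$ is the $q$-th power map. Therefore
\[
\det(1-tM(a))\equiv Z(X_a,t)/Z_K(t)\pmod p.
\]
Let $C_1,\dots,C_m$ be the normalizations of the reduced irreducible components of $X_a$. Let $\F_{q^{c_i}}$ be the constant field of $C_i$, and let $P_i(t)$ be the numerator of its zeta function over $\F_q$. It is divisible by $P_K(t)$. For a closed point $z\in X_a$ we define the polynomial
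\[
e_z(t)=\frac{\prod_{y\mapsto z}(1-t^{\deg y})}{1-t^{\deg z}},
\]
where $y$ runs through the points of the $C_i$ above $z$. It equals $1$ for almost all $z$. Above $v_1$ and $v_2$ the curve $X_a$ has single points $z_1$ and $z_2$, of degrees $\deg v_1$ and $\deg v_2$. All components pass through both of them. We get
\[
\det(1-tM(a))\equiv\frac{\prod_iP_i(t)}{P_K(t)}\cdot\frac{(1-t)\,e_{z_1}(t)}{\prod_i(1-t^{c_i})}\cdot\prod_{z\neq z_1}e_z(t)\pmod p.
\]
The first and the last factor are polynomials. The middle factor is regular at $t=1$ in $\F_p(t)$, because $p\nmid\deg v_1$ and each $C_i$ has a point above $z_1$, whose degree is a multiple of $c_i$. If $m\geq 2$, then $e_{z_2}(1)=0$.

So $\delta(a)\neq 0$ implies that $m=1$ and that $(P_1/P_K)(1)$ is prime to $p$. As $n$ is prime, the equation of $X_a$ is then irreducible or the $n$-th power of a linear form. The latter happens only for $a=0$, since the term $x^{n-1}$ is missing and $n\neq p$. Thus for $a\neq 0$ the function field $L_a$ is separable of degree $n$. It is either the constant extension, or geometric with $p\nmid h(L_a/K)$.

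We now count the $a$ with $\delta(a)\neq 0$. Choose coordinates $y_1,\dots,y_s$ on $B$, and give the coordinates of $a_i$ weight $i$. The coefficient of $x^i$ in the remainder of $x^{jq}$ modulo the equation of $X_a$ is isobaric of weight $jq-i$. The same is then true for the entries of the block $W_j\to W_i$ of $M(a)$. A principal minor involving $n_j$ basis vectors of $W_j$ is therefore isobaric of weight $(q-1)\sum_jjn_j$. Since $\dim W_j=jd+O(1)$, we see that $\delta$ is a polynomial with $\delta(0)=1$ whose monomials have weight at most
\[
(q-1)\,d\sum_{j=1}^{n-1}j^2+O(1).
\]

Reduce $\delta$ modulo the polynomials $y_\mu^q-y_\mu$. The result is nonzero, and the bound on the weights persists. Let $\prod y_\mu^{q-1-f_\mu}$ be its lexicographically leading monomial. The weight of $\prod y_\mu^{q-1}$ is $(q-1)d\sum_{i=2}^ni^2+O(1)$, and no variable has weight greater than $n$. Hence
\[
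n\sum_\mu f_\mu\geq(q-1)(n^2-1)d-O(1).
\]
Induction on the number of variables shows that a polynomial with this leading monomial is nonzero at no fewer than $\prod(1+f_\mu)$ points of $\F_q^s$. By convexity, $1+f\geq q^{f/(q-1)}$ for $0\leq f\leq q-1$. We conclude that
\begin{equation}\label{eq:many}
\#\{a\in B;\ \delta(a)\neq 0\}\gg q^{(n-1/n)d}.
\end{equation}

Finally, fix a separable extension $L$ of degree $n$. Each $a$ with $L_a\cong L$ is the characteristic polynomial of a global section of trace zero of the pullback of $\calL$ to the curve of $L$. By the Riemann--Roch theorem there are $O_L(q^{(n-1)d})$ such sections. Letting $d\to\infty$ in \eqref{eq:many}, we see that infinitely many fields $L_a$ occur.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Suppose first that $n$ is prime. Theorem \ref{thm:2} follows from Proposition \ref{prop:p} if $\ell=p$, and from Theorem \ref{thm:odd} otherwise. For Theorem \ref{thm:1} we use in addition Proposition \ref{prop:cyclic} if $\ell=n$, Proposition \ref{prop:p} if $\ell=p=2\neq n$, and Proposition \ref{prop:two} if $\ell=2\nmid np$.

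In general we factor $n$ into primes and build $L$ as a tower. Relative class numbers are multiplicative, so the hypothesis of either theorem passes from each step to the next. The last step can be made in infinitely many ways.
\end{proof}

\subsection{An example}

We illustrate the polynomial $\delta$ in the smallest case. Let $K=\F_3(T)$ and $n=2$, let $v_1=0$ and $v_2=\infty$, and let $\calL$ have degree $2$. The curves $X_a$ are given by
\[
x^2=\alpha T^3+\beta T^2+\gamma T.
\]
The space $W_1$ is a line, on which $M(a)$ acts by $\beta$. So $\delta=1-\beta$. Table \ref{table:1} lists four members of the family. The first three are smooth, and $\delta$ is their class number modulo $3$. The last one has a split node $z$. There $\delta$ vanishes because of the factor $e_z(t)=1-t$, although the class number is $1$.

\begin{table}[h]
\caption{\label{table:1} Double covers of the projective line over $\F_3$}
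\begin{tabular}{lcc}
$\alpha T^3+\beta T^2+\gamma T$ & $\delta$ & $h_L$\\
\hline
\rule{0mm}{5mm}$T^3+T$ & $1$ & $4$\\
$T^3+2T^2+2T$ & $2$ & $2$\\
$T^3+T^2+2T$ & $0$ & $6$\\
$T^3+T^2+T$ & $0$ & $1$
\end{tabular}
\end{table}

\begin{thebibliography}{EVW}

\bibitem[BR]{BR} \emph{A. I. Badulescu and Ph. Roche}, Global Jacquet--Langlands correspondence for division algebras in characteristic $p$, Int. Math. Res. Not. (2017), 2172--2206.

\bibitem[BK]{BK} \emph{G. B\"ockle and C. Khare}, Mod $\ell$ representations of arithmetic fundamental groups I, Duke Math. J. {\bf 129} (2005), 337--369.

\bibitem[BH]{BH} \emph{C. J. Bushnell and G. Henniart}, Explicit functorial correspondences for level zero representations of $p$-adic linear groups, J. Number Theory {\bf 131} (2011), 309--331.

\bibitem[By]{By} \emph{D. Byeon}, Indivisibility of class numbers of imaginary quadratic function fields, Acta Arith. {\bf 132} (2008), 373--376.

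\bibitem[Ca]{Ca} \emph{H. Carayol}, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, Contemp. Math. {\bf 165} (1994), 213--237.

\bibitem[DL+]{DLM} \emph{M. Daub, J. Lang, M. Merling, A. M. Pacelli, N. Pitiwan and M. Rosen}, Function fields with class number indivisible by a prime $\ell$, Acta Arith. {\bf 150} (2011), 339--359.

\bibitem[EVW]{EVW} \emph{J. S. Ellenberg, A. Venkatesh and C. Westerland}, Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, Ann. of Math. {\bf 183} (2016), 729--786.

\bibitem[Ha]{Ha} \emph{P. Hartung}, Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by $3$, J. Number Theory {\bf 6} (1974), 276--278.

\bibitem[Ho]{Ho} \emph{K. Horie}, A note on basic Iwasawa $\lambda$-invariants of imaginary quadratic fields, Invent. Math. {\bf 88} (1987), 31--38.

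\bibitem[Ic]{Ic} \emph{H. Ichimura}, Quadratic function fields whose class numbers are not divisible by three, Acta Arith. {\bf 91} (1999), 181--190.

\bibitem[IM]{IM} \emph{N. Iwahori and H. Matsumoto}, On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups, Publ. Math. IH\'ES {\bf 25} (1965), 5--48.

\bibitem[JPS]{JPS} \emph{H. Jacquet, I. Piatetski-Shapiro and J. Shalika}, Conducteur des repr\'esentations du groupe lin\'eaire, Math. Ann. {\bf 256} (1981), 199--214. Correction by H. Jacquet, Pacific J. Math. {\bf 260} (2012), 515--525.

\bibitem[Ka]{Ka} \emph{N. M. Katz}, Une formule de congruence pour la fonction $\zeta$, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. {\bf 340}, Springer (1973).

\bibitem[Kh]{Kh} \emph{C. Khare}, On isomorphisms between deformation rings and Hecke rings, Invent. Math. {\bf 154} (2003), 199--222.

\bibitem[KO]{KO} \emph{W. Kohnen and K. Ono}, Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication, Invent. Math. {\bf 135} (1999), 387--398.

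\bibitem[La]{La} \emph{L. Lafforgue}, Chtoucas de Drinfeld et correspondance de Langlands, Invent. Math. {\bf 147} (2002), 1--241.

\bibitem[LP]{LP} \emph{M. J. Larsen and R. Pink}, Finite subgroups of algebraic groups, J. Amer. Math. Soc. {\bf 24} (2011), 1105--1158.

\bibitem[Na]{Na} \emph{H. Naito}, Indivisibility of class numbers of totally imaginary quadratic extensions and their Iwasawa invariants, J. Math. Soc. Japan {\bf 43} (1991), 185--194.

\bibitem[NSW]{NSW} \emph{J. Neukirch, A. Schmidt and K. Wingberg}, Cohomology of Number Fields, second edition, Springer (2008).

\bibitem[PR]{PR} \emph{A. M. Pacelli and M. Rosen}, Indivisibility of class numbers of global function fields, Acta Arith. {\bf 138} (2009), 269--287.

\bibitem[Ra]{Ra} \emph{R. Ramakrishna}, Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur, Ann. of Math. {\bf 156} (2002), 115--154.

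\bibitem[St]{St} \emph{R. Steinberg}, Representations of algebraic groups, Nagoya Math. J. {\bf 22} (1963), 33--56.

\bibitem[We]{We} \emph{A. Weil}, Adeles and Algebraic Groups, Progress in Math. {\bf 23}, Birkh\"auser (1982).

\bibitem[Wi]{Wi} \emph{A. Wiles}, On class groups of imaginary quadratic fields, J. London Math. Soc. {\bf 92} (2015), 411--426.

\end{thebibliography}
\end{document}
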